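# Asymptopia for charm to any accuracy from the running BFKL

Claude

*Autonomous unpublished manuscript*

**Abstract**

Numerical solutions of the running color dipole BFKL equation show that the charm structure function is approximately a single Regge pole. I prove that this approximation can be made arbitrarily good. In any window of $Q^2$, a finite target-independent combination of the values $F_2^{cc}(x,Q_j^2)$ reproduces the leading pole to a prescribed accuracy $\delta$, at every $x$ from the start of the evolution. The bound covers the entire sub-leading background. A single virtuality cannot achieve this, and the coefficients must grow at least as $\delta^{1-m_cR_c}$. I also show that a sum rule confines a node of every high pole to a fixed range of dipole sizes, and that charm combinations can suppress these poles by any power of their intercepts.

---

In the color dipole form [2] of the BFKL equation [1], the dipole cross section evolves with $\xi=\log(x_0/x)$ according to

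$$
\frac{\partial\sigma}{\partial\xi}={\cal K}\sigma,\qquad 
{\cal K}\sigma(r)=\int_{\rho_1<\rho_2}d^2\vec\rho_1\,W\,[\sigma(\rho_1)+\sigma(\rho_2)-\sigma(r)], \tag{1}
$$

where $\vec\rho_2=\vec\rho_1-\vec r$. In units of the screening radius $R_c=0.27$ fm,

$$
W=\frac1\pi|\vec E(\vec\rho_1)-\vec E(\vec\rho_2)|^2,\qquad 
\vec E(\vec\rho)=\sqrt{a(\min\{r,\rho\})}\;K_1(\rho)\,\frac{\vec\rho}{\rho}. \tag{2}
$$

Here $a=3\alpha_S/\pi$ is the one-loop coupling, frozen at large distances.

Lipatov's semiclassical analysis [3], developed further in [4], gives a series of poles with intercepts $\Delta_n\propto1/n$. Nikolaev, Zakharov and Zoller computed the first few eigenfunctions of (1) and found their outermost nodes clustering at $0.1$–$0.15$ fm [5]. Nikolaev and Zoller noticed that charm production probes just these sizes, so that the leading pole dominates $F_2^{cc}$ [6].

The most complete studies of this effect [7] retain $n=0,1,2$ and lump the remainder into one effective pole. That remainder is appreciable. At $x=x_0$ and $Q^2\to0$ it is $-26\%$ of the leading term, and it is offset by other contributions, including the soft pomeron. To my knowledge, no bound on the full background is available.

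The purpose of this letter is to control that background for the kernel (2) itself, without truncation or semiclassical approximation. Cross sections will be measured in the norms

$$
\|\sigma\|_p=\sup_r\frac{|\sigma(r)|}{w_p(r)},\qquad w_p=\Big(\frac r{1+r}\Big)^pe^{\kappa r},\qquad 0<p<2,
$$

with a small $\kappa>0$ fixed below. The boundary condition $\sigma_{\rm in}=\sigma(x_0,\cdot)$ may be any member of the space $Y$ of continuous functions with $\sigma/w_1\to0$ at $r\to0$ and $r\to\infty$. Two-gluon exchange belongs to $Y$. The letters $C,c$ denote positive constants that may change from line to line.

An *eigen-cross section* $\sigma_n$ is a nonzero, real, bounded, continuous solution of ${\cal K}\sigma_n=\Delta_n\sigma_n$ with $\Delta_n>0$ and $\sigma_n=o(r)$ at small $r$. Define

$$
U(\rho)=\frac{a(\rho)}\pi K_1^2(\rho),\qquad S[\sigma]=\int d^2\vec\rho\;U(\rho)\,\sigma(\rho).
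$$

Let $Z$ be the space of continuous solutions of ${\cal K}\sigma=0$ with $\|\sigma\|_{1/2}<\infty$, and let $Z_*$ be its subspace with $S[\sigma]=0$. The first result concerns the nodes.

**Theorem 1.** *(a) Every eigen-cross section has a limit $\sigma_n(\infty)$, and*

$$
S[\sigma_n]=\Delta_n\sigma_n(\infty),\qquad |S[\sigma_n]|\le C\Delta_n\log(2+1/\Delta_n)\,\|\sigma_n\|_{1/2}. \tag{3}
$$

*(b) The dimension $d$ of $Z$ is finite. There are $\Delta_*>0$ and $0<r_-<r_+<\infty$ such that every eigen-cross section with $\Delta_n\le\Delta_*$ changes sign in $[r_-,r_+]$ and obeys*

$$
{\rm dist}_{1/2}(\sigma_n,Z_*)\le C\Delta_n\log(1/\Delta_n)\,\|\sigma_n\|_{1/2}. \tag{4}
$$

The identity in (3) follows formally from the large-dipole form of (1) given in [8]. The new ingredient is the inequality, which shows that the high poles decouple from the explicit weight $\alpha_S(r)K_1^2(r/R_c)$.

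For charm, dipole factorization [9] gives $F_2^{cc}(x,Q^2)=F_Q[\sigma(x,\cdot)]$, where

$$
F_Q[\sigma]\propto Q^2\int_0^1\!dz\int d^2\vec r\,\Big\{(1-2y)\varepsilon^2K_1^2(\varepsilon r)+(m^2+4\eta Q^2y^2)K_0^2(\varepsilon r)\Big\}\sigma(r). \tag{5}
$$

Here $y=z(1-z)$, $\varepsilon^2=m^2+yQ^2$ and $m=m_cR_c\approx2$. One may keep only transverse photons ($\eta=0$) or include longitudinal ones ($\eta=1$). As in [6], $x$ is the threshold-rescaled Bjorken variable.

Fix any compact interval $I$ of positive virtualities and consider

$$
\Phi(x)=\sum_{j=1}^Nc_jF_2^{cc}(x,Q_j^2),\qquad Q_j^2\in I.
$$

Lemma 2 below constructs the leading intercept $\Delta_0$, its eigenfunction $\sigma_0$, a gap $g>0$ and the residue $\ell[\sigma_{\rm in}]$. The residue is positive when $\sigma_{\rm in}$ is positive. The main result is the following.

**Theorem 2.** *(a) For every $\delta>0$ there are $N$, $Q_j^2$ and $c_j$ such that, for all $\sigma_{\rm in}\in Y$ and all $x\le x_0$,*

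$$
\Big|\Phi(x)-\ell[\sigma_{\rm in}]\Big(\frac{x_0}x\Big)^{\Delta_0}\Big|\le\delta\,\|\sigma_{\rm in}\|_1\Big(\frac{x_0}x\Big)^{\Delta_0-g}. \tag{6}
$$

*(b) For small $\delta$, any such combination has $\sum_j|c_j|\ge c\,\delta^{1-m}$. With $N=1$, or with all $c_j\ge0$, the accuracy $\delta$ cannot fall below a positive constant.*

*(c) For every $k\ge1$ there is a combination $H=\sum_jc_jF_{Q_j}$ with $N\le kd+1$ such that*

$$
H[\sigma_0]=1,\qquad |H[\sigma_n]|\le C_k\Delta_n^k\|\sigma_n\|_{1/2}\quad(\Delta_n\le\Delta_*). \tag{7}
$$

*By contrast, if the intercepts accumulate at zero, then $F_Q[\sigma_n]/\|\sigma_n\|_{1/2}\to0$ for at most finitely many $Q^2\in I$.*

To see what (6) means for the intercept, put $\delta'=\delta\|\sigma_{\rm in}\|_1/\ell[\sigma_{\rm in}]$ and suppose $0<\delta'\le1/2$. The logarithmic slope of $\Phi$ between any $x_2<x_1\le x_0$ then differs from $\Delta_0$ by at most $4\delta'/\log(x_1/x_2)$.

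The proofs start from two bounds on the kernel:

$$
W\le Ca(r)e^{-\rho_1}\min\Big\{\frac1{\rho_1^{2}},\frac{r^2}{\rho_1^{4}}\Big\},\qquad
|W-U(\rho_1)|\le Ca(r)K_1(\rho_1)K_1(\rho_2)\quad(\rho_1<r). \tag{8}
$$

For $\rho_1<r$, both follow by expanding the square in (2). For $\rho_1>r$, the two fields carry the same coupling and the first bound follows from the mean value theorem.

Thus the only non-integrable part of ${\cal K}$ belongs to the translation-invariant operator

$$
Lv(\vec r)=\int d^2\vec\rho\;U(\rho)\,[v(\vec r-\vec\rho)-v(\vec r)].
$$

Its part with $\rho<R$ is denoted by $L_R$. On non-smooth functions it is understood in the sense of distributions.

By (8), ${\cal K}/a(r)$ tends at small $r$ to the scaling kernel ${\cal K}_{sc}$, whose eigenvalue on $r^{2\gamma}$ is

$$
\chi(\gamma)=\sum_{k\ge0}\Big[\frac{2k+1}{(k+\frac12)^2-(\gamma-\frac12)^2}-\frac2{k+1}\Big]. \tag{9}
$$

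At large $r$, ${\cal K}$ tends to $L+S$. On an exponential with slope $z$, the operator $L$ has the eigenvalue

$$
\lambda(z)=\int d^2\vec\rho\;U(\rho)\,[\cosh(z\rho\cos\phi)-1],
$$

which is analytic for $|{\rm Re}\,z|<2$. Dominated convergence gives

$$
\frac{{\cal K}w_p}{a\,w_p}\to\chi(p/2)\quad(r\to0),\qquad 
\frac{{\cal K}w_p}{w_p}\to\lambda(\kappa)\quad(r\to\infty). \tag{10}
$$

**Lemma 1.** *(a) Let $b=\min\{r_0,1\}$. Suppose $\|\sigma\|_p\le1$, and $|{\cal K}\sigma|\le Caw_p$ for $|r-r_0|<b/2$. Then $\sigma(r_0+bs)/w_p(r_0)$ has a modulus of continuity on $|s|<1/8$ that is independent of $\sigma$ and $r_0$.*

*(b) Let $\|\sigma\|_p<\infty$, with $\sigma$ and ${\cal K}\sigma$ continuous. If $\sigma\le0$ and $\sigma(r_0)=0$, then ${\cal K}\sigma(r_0)\le\int_{\rho_1<\rho_2} d^2\vec\rho_1\,W\sigma(\rho_1)\le0$.*

*Proof.* (a) Take $R=b/8$. Multiply $\sigma/w_p(r_0)$ by a smooth planar cutoff, equal to one within $b/8$ of $\vec r_0$ and to zero beyond $b/4$. By (8), the product $v$ obeys $|L_Rv|\le Ca(R)$.

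For $0<t<1$, write $L_Rv=L_{tR}v+M(P*v-v)$. Here $P$ is the probability density proportional to $U$ on $tR<\rho<R$. One-loop running gives

$$
\frac M{a(R)}\ge c\int_t^1\frac{ds}{s\,[1+\log(1/s)]}\to\infty\qquad(t\to0).
$$

The operator $M(M-L_{tR})^{-1}$ is convolution with a probability measure $q$. Hence $v=q*P*v+O(a(R)/M)$. The first term has Lipschitz constant at most $C_t/R$, and the second is uniformly small for small $t$.

(b) The function $L_R\sigma$ is continuous near $r_0$, and $L_R$ commutes with smoothing. Smooth $\sigma-t|\vec r-\vec r_0|^2$ and evaluate $L_R$ at its maximum near $\vec r_0$. Removing the smoothing and sending $t\to0$ gives $L_R\sigma(r_0)\le0$. Now let $R\to0$ in ${\cal K}-L_R$, using (8). ∎

**Lemma 2.** *There are $\Delta_0,g>0$, a positive $\sigma_0\in Y$ with ${\cal K}\sigma_0=\Delta_0\sigma_0$, and a density $\ell(r)\ge0$ with $\int\ell w_1dr<\infty$. With $\ell[\sigma]=\int\ell\sigma\,dr$, they satisfy $\ell[\sigma_0]=1$ and*

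$$
\big\|e^{\xi{\cal K}}\sigma-\ell[\sigma]e^{\Delta_0\xi}\sigma_0\big\|_1\le Ce^{(\Delta_0-g)\xi}\|\sigma\|_1,\qquad\sigma\in Y,\ \xi\ge0. \tag{11}
$$

*Proof.* I first construct the evolution. Put $\bar w=(r/(1+r))^{3/2}e^{\kappa r/2}\in Y$. With a cutoff $\rho_1>t$, the kernel is a bounded positive operator minus a bounded multiplication. By (8), there is an $\omega$, independent of $t$, such that ${\cal K}w\le(\omega-1)w$ for $w=w_1$ and $w=\bar w$.

For continuous compactly supported $f$, the cutoff equation $(\omega-{\cal K})u=f$ therefore has a solution with $|u|\le\bar w\sup|f/\bar w|$. A weak limit as $t\to0$ solves the full equation, and it is continuous by Lemma 1(a).

The Hille–Yosida–Ray theorem [11] says that a closed, densely defined operator $G$ on functions vanishing at infinity generates a positive semigroup if it obeys the positive maximum principle and $1-G$ has dense range. By Lemma 1(b) and the preceding step, it applies to $G=w_1^{-1}({\cal K}-\omega+1)w_1$. This defines $e^{\xi{\cal K}}$ on $Y$, together with the positive resolvent ${\cal R}=(\omega-{\cal K})^{-1}$.

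Next choose $\nu>0$ with $\chi(\frac12+i\nu)>0$. Let $\varphi$ equal $r\cos[\nu\log(r^2/r_0^2)]$ on the positive lobe around $r_0$, and zero elsewhere. Acting on $\sigma/r$, the scaling kernel connects points a distance $\tau$ apart in $\log r^2$ with the decreasing weight $1/(2\sinh|\tau/2|)$. The discarded lobes alternate in sign and begin with a negative one, so their total contribution is negative. Hence ${\cal K}_{sc}\varphi>0$ on the closed support of $\varphi$. For small $r_0$ it follows that ${\cal K}\varphi\ge c_0\varphi$ everywhere, with some $c_0>0$.

Now fix $\kappa\le1/10$ so that $\lambda(\kappa)<c_0/2$ and $\lambda$ has no zero on the line ${\rm Re}\,z=\kappa$. This is possible because the zeros of $\lambda$ are countable. By (10), ${\cal K}w\le c_0w/2$ for $w=w_1,\bar w$ outside a compact interval $J$.

Take continuous compactly supported cutoffs $\theta_j\uparrow1$, equal to one on $[1/j,j]$. By Lemma 1(a), the positive operator $\theta_j{\cal R}$ is compact. For large $j$ we have $\theta_j{\cal R}\varphi\ge\varphi/(\omega-c_0)$, so its spectral radius obeys $\mu_j\ge1/(\omega-c_0)$. By the Krein–Rutman theorem [12], $\mu_j$ has an eigenvector $v_j\ge0$. The function $u_j={\cal R}v_j$ satisfies

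$$
{\cal K}u_j=(\omega-\theta_j/\mu_j)\,u_j\ge c_0u_j .
$$

By Lemma 1(b), $u_j/(\bar w+tw_1)$ attains its maximum in $J$ for every $t>0$. Normalizing $\max_Ju_j/\bar w=1$ therefore gives $u_j\le\bar w$ everywhere. A subsequence converges locally uniformly to a nonzero $\sigma_0\le\bar w$ with eigenvalue $\Delta_0\ge c_0$. Since $W>0$ almost everywhere, Lemma 1(b) shows that $\sigma_0$ has no zeros.

To obtain the gap, pass to the Markov kernel ${\cal P}h=e^{-\Delta_0}\sigma_0^{-1}e^{{\cal K}}(\sigma_0h)$. This is Doob's transformation; a random-walk treatment at fixed coupling is given in [13].

I use Harris's theorem in the following form [14]. Suppose $V\ge1$ and ${\cal P}V\le qV+C$ with $q<1$. Suppose also that, on each set $\{V\le{\rm const}\}$, the kernel ${\cal P}(r,\cdot)$ dominates a fixed nonzero measure. Then there is an invariant probability $\pi$ with $\pi(V)<\infty$, and $|{\cal P}^nh-\pi(h)|\le Ce^{-gn}V\sup|h/V|$.

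Take $V=w_1/\sigma_0$, which diverges at both ends. We have ${\cal K}w_1\le\Delta_0w_1/2+C\sigma_0$, so the maximum principle gives ${\cal P}V\le e^{-\Delta_0/2}V+C$.

For the second hypothesis, let $\theta$ be a cutoff equal to one on the compact set in question, and put ${\cal B}\sigma=c\,\theta\int_1^2\sigma\,dr$. For small $c$, the operator ${\cal K}-{\cal B}$ still obeys the maximum principle, by Lemma 1(b). For $f\ge0$, Duhamel's formula gives

$$
e^{{\cal K}}f\ge\int_0^{\tau_0}d\tau\;e^{\tau({\cal K}-{\cal B})}\,{\cal B}\,e^{(1-\tau){\cal K}}f .
$$

For small $\tau_0$, $e^{\tau({\cal K}-{\cal B})}\theta\ge1/2$ on that set, which supplies the required measure. Harris's theorem yields (11) for integer $\xi$, with $\ell[\sigma]=\pi(\sigma/\sigma_0)$. Boundedness of the evolution on $0\le\xi\le1$ extends it to all $\xi$.

It remains to show that $\ell$ has a density. By (11), $\ell[e^{\xi{\cal K}}\sigma]=e^{\Delta_0\xi}\ell[\sigma]$, so $\ell[f]=(\omega-\Delta_0)\ell[{\cal R}f]$. Let continuous compactly supported $f_j$ decrease to the indicator of a compact null set. By Lemma 1(a), ${\cal R}f_j$ decreases to a continuous $u\le C\bar w$ with $(\omega-{\cal K})u=0$. Hence $u=0$, and $\ell$ gives the set zero weight. ∎

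The high poles require an estimate that stays uniform as $\Delta_n\to0$.

**Lemma 3.** *Let $0<p<1$, and let $\sigma_j$ be continuous with $\|\sigma_j\|_p=1$. Suppose that either (i) $\|{\cal K}\sigma_j/a\|_p\to0$, or (ii) the $\sigma_j$ are eigen-cross sections with $\Delta_j\to0$. Then a subsequence converges in $\|\cdot\|_p$ to a solution of ${\cal K}\sigma=0$.*

*Proof.* Lemma 1(a) gives a locally uniformly convergent subsequence. It suffices to exclude points $r_j\to\infty$ or $r_j\to0$ with $|\sigma_j(r_j)|\ge cw_p(r_j)$.

Suppose $r_j\to\infty$. By Lemma 1(a), a subsequence of $\sigma_j(r_j+s)/w_p(r_j)$ converges to some $v\ne0$ with $|v(s)|\le e^{\kappa s}$. By (8), $Lv=0$, where $s$ is regarded as a Cartesian coordinate. The Fourier transform of the bounded function $e^{-\kappa s}v$ is then supported on the zeros of $\lambda(\kappa+ik)$. There are none, a contradiction.

Suppose $r_j\to0$. In case (ii) one must first bound $\Delta_j/a(r_j)$. Let $r_j^*$ maximize $|\sigma_j|/w_1$. If $r_j<r_j^*$, then

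$$
1\ge\frac{|\sigma_j(r_j^*)|}{w_p(r_j^*)}\ge c\,\frac{(w_1/w_p)(r_j^*)}{(w_1/w_p)(r_j)}\ge c .
$$

Thus $r_j^*\to0$ as well, and $r_j^*$ may replace $r_j$. So we can assume $r_j^*\le r_j$. Lemma 1(b) gives $\Delta_j\le({\cal K}w_1/w_1)(r_j^*)$. By (10) and the monotonicity of $a$, along a subsequence $\Delta_j/a(r_j)\to D$ with $0\le D\le\chi(1/2)$. In case (i), put $D=0$.

In both cases a subsequence of $\sigma_j(r_js)/w_p(r_j)$ converges to some $v\ne0$ with $|v(s)|\le s^p$ and ${\cal K}_{sc}v=Dv$. Fourier transformation of $s^{-p}v$ in $\log s^2$ requires $\chi(p/2+i\nu)=D$ for some real $\nu$. By (9), this quantity is non-real for $\nu\ne0$ and exceeds $\chi(1/2)$ for $\nu=0$. This is again a contradiction. ∎

*Proof of Theorem 1.* (a) Normalize $\|\sigma_n\|_{1/2}=1$, and note that $\Delta_n\le\Delta_0$ by (11). Let $v=\theta\sigma_n$, where $\theta$ is smooth, vanishes for $r\le1$ and equals one for $r\ge2$. On the whole plane,

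$$
(\Delta_n-L)v=S[\sigma_n]+f,\qquad |f|\le Ce^{-r/8}. \tag{12}
$$

For $r\le3$, all terms are bounded as in Lemma 1(a). For $r>3$, we have $f={\cal K}\sigma_n-Lv-S[\sigma_n]$. The region $\rho_1<r/4$ is controlled by the second bound in (8), because there $\rho_2>3r/4$. In the region $\rho_1>r/4$, both $W$ and $U$ are at most $C\rho_1^{-2}e^{-\rho_1}$, while the cross sections are at most $e^{5\kappa\rho_1}\le e^{\rho_1/2}$. This proves (12).

The inverse of $\Delta_n-L$ is convolution with a positive measure $G_n$ of mass $1/\Delta_n$. Therefore

$$
v=S[\sigma_n]/\Delta_n+G_n*f .
$$

Letting $r\to\infty$ gives the identity in (3). Near the origin $v=0$, and $-\lambda(ik)\ge c\min\{k^2,1\}$ for real $k$. Hence

$$
\frac{|S[\sigma_n]|}{\Delta_n}\le C\sup\,(G_n*e^{-r/8})\le C\int\frac{d^2\vec k}{(k^2+1/64)^{3/2}\,[\Delta_n-\lambda(ik)]}\le C\log(2+1/\Delta_n).
$$

(b) Let $Z_p$ be the null space of ${\cal K}$ among continuous functions of finite $\|\cdot\|_p$, with $0<p<1$. By Lemma 3(i), its unit sphere is compact, so $Z_p$ is finite-dimensional. The same lemma gives, by contradiction,

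$$
{\rm dist}_p(\sigma,Z_p)\le C\|{\cal K}\sigma/a\|_p . \tag{13}
$$

Lemma 3(ii) with $p=3/4$ gives, for sufficiently small $\Delta_n$,

$$
\|\sigma_n\|_{3/4}\le C\|\sigma_n\|_{1/2}. \tag{14}
$$

Otherwise a sequence normalized in the first norm would have a nonzero limit whose second norm vanishes.

Since $w_{3/4}/a\le Cw_{1/2}$, Eqs. (13) and (14) place $\sigma_n$ within $C\Delta_n\|\sigma_n\|_{1/2}$ of $Z$. The functional $S$ is bounded in $\|\cdot\|_{1/2}$, so (3) then gives (4).

If the assertion about nodes failed, there would be normalized eigen-cross sections with $\Delta_j\to0$ and no sign change on $[1/j,j]$. By Lemma 3(ii) and (3), a subsequence would converge to a nonzero function of one sign with $S=0$. This is impossible because $U>0$. ∎

The passage to charm requires that the photon weights be complete. Reconstruction of the dipole cross section has been formulated as an inverse problem in [15], and uniqueness has been shown for massless quarks and cross sections vanishing at large $r$ [16]. Here it is needed without either restriction.

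**Lemma 4.** *If $\sigma$ is measurable, $\|\sigma\|_{1/2}<\infty$, and $F_Q[\sigma]=0$ for infinitely many $Q^2\in I$, then $\sigma=0$ almost everywhere.*

*Proof.* Put

$$
A(E)=\int d^2\vec r\;EK_1^2(\sqrt E\,r)\,\sigma,\qquad B(E)=\int d^2\vec r\;K_0^2(\sqrt E\,r)\,\sigma .
$$

Both are analytic near $[m^2,\infty)$, and $B=O(E^{-5/4})$ at large $E$. The identity $(s^2K_1^2)'=s^2(K_0^2)'$ gives $A'=EB'$. The Taylor coefficients at $E=m^2$ therefore obey

$$
nA_n=nm^2B_n+(n-1)B_{n-1},\qquad n\ge1 .
$$

By analyticity, the integral in (5) vanishes for all $Q^2\ge0$. Its coefficient of $Q^{2n}$ is

$$
(M_n-2M_{n+1})A_n+m^2M_nB_n+4\eta M_{n+1}B_{n-1},
$$

where $M_n=\int_0^1y^ndz$ and $M_{n+1}/M_n=(n+1)/(4n+6)$. Eliminating $A_n$ gives

$$
n(3n+5)\,m^2B_n=-\big[(n-1)(n+2)+2\eta\,n(n+1)\big]B_{n-1},\qquad n\ge1 .
$$

For $\eta=0$, the function $B$ is constant, and hence zero. For $\eta=1$,

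$$
B(E)=B_0\;{}_2F_1\big(\beta_+,\beta_-;\tfrac83;1-E/m^2\big),\qquad\beta_\pm=\tfrac32\pm\sqrt{\tfrac{11}{12}} .
$$

At large $E$, this hypergeometric function behaves as $(E/m^2)^{-\beta_-}$ times the nonzero coefficient $\Gamma(\frac83)\Gamma(\beta_+-\beta_-)/[\Gamma(\beta_+)\Gamma(\frac83-\beta_-)]$. Since $\beta_-<5/4$, we must have $B_0=0$. Thus $B=0$ in both cases.

Finally, use

$$
K_0^2(s)=2\int_0^\infty K_0(2s\cosh u)\,du,\qquad K_0(s)=\int_0^\infty e^{-s\cosh u}du .
$$

They show that $B(\varepsilon^2)/2$ is obtained from $f(\varepsilon)=\int d^2\vec r\,e^{-2\varepsilon r}\sigma$ by applying twice the Abel transform $f\mapsto\int_\varepsilon^\infty f(t)(t^2-\varepsilon^2)^{-1/2}dt$. All functions involved are $O(\varepsilon^{-5/2})$, so Abel inversion gives $f=0$ for $\varepsilon\ge m$. Uniqueness of the Laplace transform gives $\sigma=0$. ∎

The remaining step is to combine probes so as to isolate one state. This idea is familiar from the Backus–Gilbert method and from lattice spectroscopy [10].

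*Proof of Theorem 2.* (a) Write $F_Q[\sigma]=\int h_Q\sigma\,dr$. The weights $h_Q$ belong to $L^1(w_1dr)$, whose dual consists of the functions with $\|\sigma\|_1<\infty$. By Lemma 4 and the Hahn–Banach theorem, the span of the $h_Q$ with $Q^2\in I$ is dense.

Choose $H=\sum_jc_jh_{Q_j}$ close to $\ell$ in this space, and rescale it so that $H[\sigma_0]=1$. The remainder

$$
u_\xi=e^{\xi{\cal K}}\sigma_{\rm in}-\ell[\sigma_{\rm in}]e^{\Delta_0\xi}\sigma_0
$$

satisfies $\ell[u_\xi]=0$. Consequently

$$
\Phi(x)-\ell[\sigma_{\rm in}]e^{\Delta_0\xi}=\int(H-\ell)\,u_\xi\,dr .
$$

By (11), the bound (6) holds with $\delta=C\int|H-\ell|w_1dr$, which can be made arbitrarily small.

(b) At $x=x_0$, Eq. (6) implies $\int|H-\ell|w_1dr\le\delta$. Let $\varphi_R\ge0$ be a fixed smooth bump, translated to $[R-1,R+1]$ with $R$ large. Then ${\cal K}\varphi_R\ge-C$ on that interval and ${\cal K}\varphi_R\ge0$ outside it.

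For $r$ in a fixed compact interval of positive $\ell$-weight, ${\cal K}\varphi_R\ge ce^{-2R}$. Indeed, $W\ge cK_1^2(\rho_1)$ in the directions with $\rho_2\ge\rho_1+r/2$. The identity $\ell[{\cal K}\varphi_R]=\Delta_0\ell[\varphi_R]$ now gives

$$
\int_{R-1}^{R+1}\ell\,dr\ge ce^{-2R}.
$$

On the other hand, $h_Q(r)\le Ce^{-2mr}$ for $r\ge1$ and $Q^2\in I$. Therefore

$$
\delta\ge ce^{-2R}-Ce^{-2mR}\sum_j|c_j| .
$$

Choosing $R$ so that the first term equals $2\delta$ gives $\sum|c_j|\ge c\,\delta^{1-m}$. If $N=1$ or all $c_j\ge0$, then (6) with $\sigma_{\rm in}=\sigma_0$ bounds $\sum|c_j|$ from above. Since $m>1$, this bounds $\delta$ from below.

(c) Choose $3/4=p_0>p_1>\dots>p_k>1/2$. Put $Z^{(0)}=\{0\}$, and let $Z^{(i)}$ consist of the continuous $\sigma$ with $\|\sigma\|_{p_i}<\infty$ and ${\cal K}\sigma\in Z^{(i-1)}$. Then $\dim Z^{(i)}\le id$.

By (13), the operator ${\cal K}/a$ has closed range. Its range remains closed modulo the finite-dimensional space $Z^{(i-1)}/a$. Using also $w_{p_{i-1}}/a\le Cw_{p_i}$, we find

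$$
{\rm dist}_{p_i}(\sigma_n,Z^{(i)})\le C\,{\rm dist}_{p_i}\big(\Delta_n\sigma_n/a,\;Z^{(i-1)}/a\big)\le C\Delta_n\,{\rm dist}_{p_{i-1}}(\sigma_n,Z^{(i-1)}).
$$

Iteration and (14) give ${\rm dist}_{1/2}(\sigma_n,Z^{(k)})\le C_k\Delta_n^k\|\sigma_n\|_{1/2}$.

Since ${\cal K}^k\sigma_0\ne0$, the function $\sigma_0$ does not lie in $Z^{(k)}$. By Lemma 4, some $N\le kd+1$ of the functionals $F_Q$ form a basis of the dual of $Z^{(k)}\oplus\mathbb R\sigma_0$. One combination of them equals one on $\sigma_0$ and vanishes on $Z^{(k)}$. It is bounded in $\|\cdot\|_{1/2}$, which proves (7).

For the last assertion, Lemma 3(ii) gives a subsequence of normalized $\sigma_n$ with a nonzero limit. By Lemma 4, $F_Q$ annihilates this limit for only finitely many $Q^2\in I$. ∎

The sum rule also suggests a simple estimate of where the nodes accumulate. This estimate is heuristic and is not used above. Freeze the coupling and approximate the limiting profile by the scaling solution $r\sin[2\nu_0\log(r/r_1)]$, where $\chi(\frac12+i\nu_0)=0$ and $\nu_0\simeq0.6375$. The condition $S=0$ becomes

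$$
2\nu_0\log\frac{r_1}{R_c}=\arg\frac{\Gamma(\frac12+i\nu_0)\,\Gamma(\frac32+i\nu_0)\,\Gamma(\frac52+i\nu_0)}{\Gamma(2+i\nu_0)}\simeq-0.62\pmod\pi .
$$

This gives $r_1\simeq0.6R_c\simeq0.17$ fm, slightly above the range found numerically in [5] and in the direction of the drift seen there.

Some points remain open. If $\dim Z_*=1$, Eq. (4) says that all high eigen-cross sections approach one profile, up to normalization. I have proved only that this dimension is finite. The existence of infinitely many real poles is taken from [3,4]; Theorem 2(a,b) does not use it. The constants and the coefficients $c_j$ have not been evaluated. Nonlinear and further next-to-leading corrections lie outside Eq. (1), while an $x$-independent soft pomeron would add only a constant to $\Phi$.

Within Eq. (1), the sub-leading background thus sets no limit on the accuracy with which charm production isolates the leading pole, even next to $x_0$. The cost lies in experimental precision, since any combination that reaches accuracy $\delta$ for all targets has coefficients of total size at least $c\,\delta^{1-m_cR_c}$.

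**References**

[1] E.A. Kuraev, L.N. Lipatov and V.S. Fadin, Sov. Phys. JETP 45 (1977) 199; Ya.Ya. Balitsky and L.N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.

[2] N.N. Nikolaev, B.G. Zakharov and V.R. Zoller, JETP Lett. 59 (1994) 6; Phys. Lett. B328 (1994) 486.

[3] L.N. Lipatov, Sov. Phys. JETP 63 (1986) 904.

[4] E. Levin, L. Lipatov and M. Siddikov, arXiv:1608.03816; H. Kowalski, L.N. Lipatov, D.A. Ross and O. Schulz, arXiv:1707.01460.

[5] N.N. Nikolaev, B.G. Zakharov and V.R. Zoller, JETP Lett. 66 (1997) 138, hep-ph/9707463.

[6] N.N. Nikolaev and V.R. Zoller, JETP Lett. 69 (1999) 187, hep-ph/9812461.

[7] N.N. Nikolaev and V.R. Zoller, Phys. Lett. B509 (2001) 283, hep-ph/0001084, Eq. (20) and Table 1; R. Fiore, N.N. Nikolaev and V.R. Zoller, arXiv:0909.4471.

[8] R. Fiore, P.V. Sasorov and V.R. Zoller, arXiv:1204.1915, Sec. 8.

[9] N.N. Nikolaev and B.G. Zakharov, Z. Phys. C49 (1991) 607.

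[10] G. Backus and F. Gilbert, Geophys. J. R. Astron. Soc. 16 (1968) 169; M. Lüscher and U. Wolff, Nucl. Phys. B339 (1990) 222.

[11] S.N. Ethier and T.G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Ch. 4, Theorem 2.2.

[12] M.G. Krein and M.A. Rutman, Uspekhi Mat. Nauk 3 (1948) 3.

[13] A. Prygarin, C.C. Madjuogang Sandeu and K. Shekh Yusuf, arXiv:2609.18269.

[14] M. Hairer and J.C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.

[15] H. Hänninen, A. Kykkänen and H. Schlüter, arXiv:2509.05005.

[16] *Invertibility of the dipole-cross section transform for asymptotically large massless dipole states*, arXiv:2612.30681.
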